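\documentclass[reqno]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Rm}{{\mathscr R}}
\newcommand{\Lm}{{\mathscr L}}
\newcommand{\Sm}{{\mathscr S}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\ot}{\otimes}
\newcommand{\ap}{{\bf a}^+}
\newcommand{\am}{{\bf a}^-}
\newcommand{\ok}{{\bf k}}
\newcommand{\oh}{{\bf h}}
\newcommand{\bp}{{\bf b}^+}
\newcommand{\bn}{{\bf b}^-}
\newcommand{\bt}{{\bf t}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tp}[1]{{}^t\!#1}

\begin{document}

\title[Tetrahedron equation and quantum $R$ matrices: a short proof]
{From the tetrahedron equation to the $R$ matrices of generalized quantum groups: a short proof}
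\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}{\bf Abstract}\end{center}

Kuniba, Okado and Sergeev showed that the trace and a boundary vector reduction of a product of three-dimensional $R$ and $L$ operators are the quantum $R$ matrices of two generalized quantum groups. We give a short, self-contained proof. Commutativity with the algebra follows from one lemma on a two by two matrix of $q$-oscillators, the same matrix for $R$ and for $L$. Irreducibility of the tensor product follows from a triangularity at the value zero of the spectral parameter. The argument covers both algebras and every ordering of the $R$'s and $L$'s.

\section{Introduction}

The tetrahedron equation \cite{Z} plays in three dimensions (3D) the role that the Yang-Baxter equation plays in two. It has a solution $\Rm$ acting on three $q$-boson Fock spaces \cite{KV,BS}, with a companion $\Lm$ in which two of the three spaces are two-dimensional \cite{BS}. Multiply $n$ such operators along a common Fock space, and remove that space by a trace \cite{BS} or by boundary vectors \cite{KS}. The outcome solves the Yang-Baxter equation. Mixed products, labeled by $(\epsilon_1,\ldots,\epsilon_n)\in\{0,1\}^n$, go back to \cite{S}. A general account of these reductions is \cite{Ku}.

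The main result of Kuniba, Okado and Sergeev \cite[Theorem 4.1]{KOS} identifies two such solutions, $S^{\rm tr}(z)$ and $S^{1,1}(z)$, with the quantum $R$ matrices of generalized quantum groups $\U_A$ and $\U_B$, for sequences of the form $(1^\kappa,0^{n-\kappa})$. Two things must be shown: the solutions intertwine the coproduct with its opposite, and this property determines them. In \cite{KOS} the first is checked on matrix elements for each of the four pairs $(\epsilon_r,\epsilon_{r+1})$ and at the boundaries, using recursion relations from \cite{KO}. The second is deduced from the irreducibility of a tensor product. This is proved by finding all singular vectors and computing how $e_0$ and $f_0$ connect them, in separate cases according to the algebra and to $\kappa$. Kwon and Yu \cite{KY} later obtained the irreducibility for $\U_A$ and any sequence ($n\ge4$) by crystal bases and truncation functors. For $\U_B$ see also \cite{KO2} and \cite[Proposition 6.2]{KLO}.

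In this paper we prove the theorem, together with the irreducibility, for every sequence and for both algebras. There are two steps.
\begin{enumerate}
\item The coproduct of $e_r$ or $f_r$ is a row vector at site $r$ times a column vector at site $r+1$. Passing the row through $\Rm$ or $\Lm$ produces a two by two matrix, and passing the column absorbs it. The matrix does not depend on $\epsilon$, so pairs of sites never have to be examined.
\item In the principal gradation at $z=0$, the $e_r$ act on the second tensor factor only and the $f_r$ on the first only. Monomials in them then give a triangular basis of the linear maps on each finite-dimensional block, and they remain a basis for generic $z$.
\end{enumerate}
We start from the explicit formulas for $\Rm$ and $\Lm$, and the only outside fact used is the $q$-binomial theorem. No singular vectors, crystals, recursion relations or results on the homogeneous cases are needed. The spectral decompositions found in \cite{KOS} are not part of the theorem and are not rederived.

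Both steps have precedents. The closest to the first is \cite[Section 4.3]{KOS1}, where the boundary vector case with all $\epsilon_r=0$ is treated by operator identities, moving the generators between two adjacent $\Rm$'s. For $\Rm$, our Lemma \ref{le:loc} is a matrix form of the known relations used there \cite{BS,KS}, which we prove anew. The two by two matrix is that of the auxiliary linear problem in \cite{S}, and formula (\ref{XY}) can be read as the coaction of a quantum matrix on the quantum plane \cite{M}. Proving generic irreducibility by specializing a grading shift to zero is a known idea for quantum affine algebras; see \cite{KaS,AV}. What we add is the $\epsilon$-independent factorization, and the elementary Lemma \ref{le:word}, which makes the specialization work for $\U_A$ and for the infinite-dimensional modules of $\U_B$.

Sections \ref{sec:S} and \ref{sec:U} recall the definitions from \cite{KOS}, and Section \ref{sec:main} states the theorem. The two steps occupy Sections \ref{sec:I} and \ref{sec:II}.

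The ground field $\K$ is ${\mathbb C}$ or ${\mathbb C}(q^{1/2})$, and $q\neq0$ is not a root of unity. We set $p={\rm i}q^{-1/2}$, so that $p^{-1}=-qp$, and
\[
(z;q)_m=\prod_{k=1}^m(1-zq^{k-1}),\quad (q)_m=(q;q)_m,\quad
\binom{m}{k}_{\!q}=\frac{(q)_m}{(q)_k(q)_{m-k}},\quad
[m]=\frac{q^m-q^{-m}}{q-q^{-1}}.
\]
The binomial is zero unless $0\le k\le m$.

\section{Solutions of the Yang-Baxter equation}\label{sec:S}

\subsection{3D $R$ and 3D $L$}
Let $F=\bigoplus_{m\ge0}\K|m\rangle$ and $V=\K|0\rangle\oplus\K|1\rangle$. On $F$ define
\[
\ap|m\rangle=|m+1\rangle,\quad \am|m\rangle=(1-q^{2m})|m-1\rangle,\quad
\oh|m\rangle=m|m\rangle,\quad \ok=q^{\oh}.
\]
They satisfy
\begin{equation}\label{osc}
\ok\,{\bf a}^\pm=q^{\pm1}{\bf a}^\pm\ok,\qquad \ap\am=1-\ok^2,\qquad \am\ap=1-q^2\ok^2.
\end{equation}
The 3D $R$ acts on $F\ot F\ot F$ by $\Rm|i,j,k\rangle=\sum_{a,b,c}\Rm^{a,b,c}_{i,j,k}|a,b,c\rangle$, where
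\begin{equation}\label{R}
\Rm^{a,b,c}_{i,j,k}=\delta_{a+b,i+j}\,\delta_{b+c,j+k}\sum_{\lambda+\mu=b}(-1)^\lambda
q^{i(c-j)+(k+1)\lambda+\mu(\mu-k)}\frac{(q^2)_{c+\mu}}{(q^2)_c}
\binom{i}{\mu}_{\!q^2}\binom{j}{\lambda}_{\!q^2}.
\end{equation}
Write $|i,j\rangle\phi$ for $|i\rangle\ot|j\rangle\ot\phi$ with $\phi\in F$. The 3D $L$ acts on $V\ot V\ot F$. It fixes $|0,0\rangle\phi$ and $|1,1\rangle\phi$, and
\begin{equation}\label{L}
\Lm|1,0\rangle\phi=|1,0\rangle\ok\phi+|0,1\rangle\am\phi,\qquad
\Lm|0,1\rangle\phi=|1,0\rangle\ap\phi-q|0,1\rangle\ok\phi.
\end{equation}
Put $(W^{(0)},\Sm^{(0)})=(F,\Rm)$ and $(W^{(1)},\Sm^{(1)})=(V,\Lm)$. The last tensor factor $F$ is called auxiliary. From now on ${\bf a}^\pm,\ok,\oh$ act only there.

\subsection{Trace and boundary vector reductions}
Fix $(\epsilon_1,\ldots,\epsilon_n)\in\{0,1\}^n$. The space $\W=W^{(\epsilon_1)}\ot\cdots\ot W^{(\epsilon_n)}$ has the basis $|{\bf m}\rangle=|m_1,\ldots,m_n\rangle$, and its $r$th factor is called site $r$. Let $\W_l$ be spanned by the $|{\bf m}\rangle$ with $|{\bf m}|:=m_1+\cdots+m_n=l$. On $\W\ot\W\ot F$ consider
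\[
T=\Sm_1\Sm_2\cdots\Sm_n,
\]
where $\Sm_r$ is $\Sm^{(\epsilon_r)}$ acting on site $r$ of both copies of $\W$ and on the auxiliary space. By (\ref{R}) and (\ref{L}), $T$ takes $|{\bf i}\rangle\ot|{\bf j}\rangle$ only to vectors $|{\bf i}'\rangle\ot|{\bf j}'\rangle$ with
\begin{equation}\label{ice}
{\bf i}'+{\bf j}'={\bf i}+{\bf j},
\end{equation}
and the coefficient is an operator on $F$ that shifts $\oh$ by $|{\bf j}|-|{\bf j}'|$.

The boundary vectors are the formal sum $|\chi\rangle=\sum_{m\ge0}|m\rangle/(q)_m$ and the linear form given by $\langle\chi|m\rangle=(-q;q)_m$. Comparing coefficients gives
\begin{equation}\label{chi}
(\ap+\ok)|\chi\rangle=(\am-q\ok)|\chi\rangle=|\chi\rangle,\qquad
\langle\chi|(\am+\ok)=\langle\chi|(\ap-q\ok)=\langle\chi|.
\end{equation}
The two solutions are
\begin{equation}\label{Sdef}
S^{\rm tr}(z)=\varrho(z)\,\Tr(z^{\oh}T),\qquad
S^{1,1}(z)=\varrho(z)\,\langle\chi|z^{\oh}T|\chi\rangle,
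\end{equation}
with the trace and the bracket taken in the auxiliary space. We regard their matrix elements as formal power series in $z$. The first preserves each $\W_l\ot\W_m$, and we consider it on one nonzero such space at a time. Thus we set $\V=\W_l\ot\W_m$ for $S^{\rm tr}$ and $\V=\W\ot\W$ for $S^{1,1}$.

\subsection{Normalization}\label{ss:nor}
Let ${\bf e}_1,\ldots,{\bf e}_n$ be the unit vectors of ${\mathbb Z}^n$. Define $\omega\in\V$ by
\[
\omega=\begin{cases}
|{\bf e}_{n-l+1}+\cdots+{\bf e}_n\rangle\ot|{\bf e}_{n-m+1}+\cdots+{\bf e}_n\rangle
&\text{for $S^{\rm tr}$, if all $\epsilon_r=1$},\\
|l{\bf e}_i\rangle\ot|m{\bf e}_i\rangle&\text{for $S^{\rm tr}$ otherwise},\\
|{\bf 0}\rangle\ot|{\bf 0}\rangle&\text{for $S^{1,1}$},
\end{cases}
\]
where $i$ is any fixed index with $\epsilon_i=0$. No other basis vector $|{\bf i}\rangle\ot|{\bf j}\rangle$ of $\V$ has the same ${\bf i}+{\bf j}$ as $\omega$. So by (\ref{ice}), $\omega$ is an eigenvector of the trace or the bracket in (\ref{Sdef}). The eigenvalue is nonzero, as we check after Lemma \ref{le:loc}. The scalar $\varrho(z)$ is its inverse, so that $S^{\rm tr}(z)$ and $S^{1,1}(z)$ fix $\omega$.

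\section{The algebras $\U_A$, $\U_B$ and their $R$ matrices}\label{sec:U}

\subsection{Representations}
Set $\tilde n=n-1$ for $\U_A$ and $\tilde n=n$ for $\U_B$, and assume $\tilde n\ge1$. The Hopf algebras $\U_A$ and $\U_B$ of \cite[Section 3.1]{KOS} have generators $e_r,f_r,k_r^{\pm1}$ $(0\le r\le\tilde n)$ and coproduct
\[
\Delta k_r=k_r\ot k_r,\qquad \Delta e_r=1\ot e_r+e_r\ot k_r,\qquad
\Delta f_r=f_r\ot1+k_r^{-1}\ot f_r.
\]
The opposite coproduct is $\Delta'$. We need only the action of the generators, not their defining relations.

Let $\rho=q$ for $\epsilon=0$ and $\rho=-q^{-1}$ for $\epsilon=1$. On $W^{(\epsilon)}$ put
\[
\bp|m\rangle=|m+1\rangle,\qquad \bn|m\rangle=[m]\,|m-1\rangle,\qquad \bt|m\rangle=\rho^m|m\rangle,
\]
where $|2\rangle=0$ in $V$. A subscript indicates the site. The representation $\pi_x$, of $\U_A$ on $\W_l$ and of $\U_B$ on $\W$, is
\begin{equation}\label{pi}
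e_r=x^{\delta_{r,0}}\,\bn_r\bp_{r+1},\qquad
f_r=x^{-\delta_{r,0}}\,\bp_r\bn_{r+1},\qquad
k_r=\bt_r^{-1}\bt_{r+1}.
\end{equation}
Sites are numbered modulo $\tilde n+1$. For $\U_A$, site $0$ is therefore site $n$. For $\U_B$ it is a fictitious site, at which ${\bf b}^\pm_0=1$ and $\bt_0=p$. This is a compact form of the formulas in \cite[Section 3.2]{KOS}.

\subsection{Quantum $R$ matrices}
Let the algebra act on $\V$ through $\pi_x\ot\pi_y$, and consider the equation
\begin{equation}\label{int}
\Delta'(g)R=R\,\Delta(g)\qquad\text{for all $g$}
\end{equation}
on $R\in{\rm End}(\V)$. It suffices to impose it on the generators. It depends only on $z=x/y$, so we take $x=z$ and $y=1$. A solution with $R\omega=\omega$ is called the quantum $R$ matrix and is written $R_A(z)$ or $R_B(z)$. For $\U_B$ one also sets
\begin{equation}\label{gauge}
\tilde R_B(z)=(K^{-1}\ot1)R_B(z)(1\ot K),\qquad K|{\bf m}\rangle=p^{-|{\bf m}|}|{\bf m}\rangle.
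\end{equation}

\section{Main result}\label{sec:main}

Here $z$ is a nonzero element of some extension field of $\K$. It is called \emph{generic} if it avoids a certain countable set of elements algebraic over $\K$. For $\U_A$, with $l,m$ fixed, this set is finite. In particular an indeterminate is generic.

\begin{theorem}\label{th:main}
Let $(\epsilon_1,\ldots,\epsilon_n)\in\{0,1\}^n$ be arbitrary and let $z$ be generic. Then the module $\V$ is irreducible, and the solutions of $(\ref{int})$ form a one-dimensional space. The quantum $R$ matrices exist, are unique, have matrix elements rational in $z$, and satisfy
\[
S^{\rm tr}(z)=R_A(z),\qquad S^{1,1}(z)=\tilde R_B(z).
\]
\end{theorem}

For the sequences $(1^\kappa,0^{n-\kappa})$, $0\le\kappa\le n$, this is \cite[Theorem 4.1]{KOS} together with the irreducibility on which it rests. Part I below shows that (\ref{Sdef}) gives solutions of (\ref{int}). Part II, which is independent of Part I, shows that the algebra acts by all linear maps between certain finite-dimensional subspaces of $\V$. The two are combined in Section \ref{ss:end}.

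\section{Proof Part I: The intertwining relation}\label{sec:I}

\begin{theorem}\label{th:I}
The operator $S^{\rm tr}(z)$ solves $(\ref{int})$ for $\U_A$, and $(K\ot1)S^{1,1}(z)(1\ot K^{-1})$ solves it for $\U_B$.
\end{theorem}

\subsection{One site}
Fix $\epsilon$ and write $\Sm=\Sm^{(\epsilon)}$. Introduce two rows and two columns of operators on $W^{(\epsilon)}\ot W^{(\epsilon)}$, and a matrix of operators on the auxiliary space:
\begin{gather*}
\xi=(\bp\ot\bt,\;1\ot\bp),\qquad \xi'=(\bp\ot1,\;\bt\ot\bp),\\
\partial=\begin{pmatrix}\bn\ot\bt^{-1}\\1\ot\bn\end{pmatrix},\qquad
\partial'=\begin{pmatrix}\bn\ot1\\\bt^{-1}\ot\bn\end{pmatrix},\qquad
M=\begin{pmatrix}\ok&\ap\\\am&-q\ok\end{pmatrix}.
\end{gather*}
The components of $\xi$ are $\xi_1,\xi_2$, and likewise for the others. They all commute with the entries of $M$. The relations (\ref{osc}) say exactly that $M^2=1$.

\begin{lemma}\label{le:loc}
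For both values of $\epsilon$,
\[
{\rm(a)}\;\;\Sm\xi=\xi'M\Sm,\qquad{\rm(b)}\;\;\partial'\Sm=\Sm M\partial,\qquad{\rm(c)}\;\;\Sm^2=1.
\]
\end{lemma}

\begin{proof}
Write $\xi'M=(X,Y)$, that is, $X=\xi'_1\ok+\xi'_2\am$ and $Y=\xi'_1\ap-q\xi'_2\ok$. From $\xi'_2\xi'_1=\rho\,\xi'_1\xi'_2$ and (\ref{osc}) we get
\[
XY-\rho YX=(q-\rho)\bigl((\xi'_1)^2\ap\ok-q(\xi'_2)^2\ok\,\am-(1+q\rho)\xi'_1\xi'_2\ok^2\bigr).
\]
This vanishes, because either $\rho=q$, or $(\xi'_1)^2=(\xi'_2)^2=1+q\rho=0$. We claim that
\begin{equation}\label{XY}
\Sm|i,j\rangle\phi=\rho^{-ij}X^iY^j|0,0\rangle\phi=Y^jX^i|0,0\rangle\phi.
\end{equation}
Since $\xi_1|i,j\rangle=\rho^j|i+1,j\rangle$ and $\xi_2|i,j\rangle=|i,j+1\rangle$, this implies (a), provided that also $X^2=Y^2=0$ when $\epsilon=1$.

(i) \emph{Case $\epsilon=1$.} Expanding gives $X^2=(1+q\rho)\xi'_1\xi'_2\ok\,\am=0$, $Y^2=-q(1+q\rho)\xi'_1\xi'_2\ap\ok=0$ and $YX=\xi'_1\xi'_2(\ap\am+\ok^2)=\xi'_1\xi'_2$. With (\ref{L}) this proves (\ref{XY}) and (a). By (\ref{L}), $\Lm$ acts on the span of $|1,0\rangle,|0,1\rangle$ by the matrix $M$. This gives (c), and also (b) on $|i,j\rangle\phi$ with $i+j\le1$. Finally,
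\[
M\partial\,|1,1\rangle\phi=\begin{pmatrix}\Lm|0,1\rangle\phi\\-q\Lm|1,0\rangle\phi\end{pmatrix}
=\Lm\partial'|1,1\rangle\phi,
\]
and applying $\Lm$ gives (b) on $|1,1\rangle\phi$.

(ii) \emph{Case $\epsilon=0$.} Both $X$ and $Y$ have the form $A+B$ with $BA=q^2AB$, so the $q$-binomial theorem gives
\[
X^iY^j=\sum_{\lambda,\mu}\binom{i}{\mu}_{\!q^2}\binom{j}{\lambda}_{\!q^2}
(\xi'_1\ok)^{i-\mu}(\xi'_2\am)^\mu(\xi'_1\ap)^{j-\lambda}(-q\xi'_2\ok)^\lambda.
\]
The operator in the summand takes $|0,0,k\rangle$ to $|i+j-b,b,c\rangle$, where $b=\lambda+\mu$ and $c=j+k-b$, with the coefficient
\[
q^{c(i-\mu)}\cdot q^{\mu(j-\lambda)}\frac{(q^2)_{c+\mu}}{(q^2)_c}\cdot(-1)^\lambda q^{(k+1)\lambda}.
\]
As $j-\lambda-c=\mu-k$, multiplication by $q^{-ij}$ reproduces (\ref{R}). This proves (\ref{XY}) and (a).

For (b), put $\tau_1=\bt^{-1}\ot1$ and $\tau_2=1\ot\bt$. The relations $\bn\bp=q^{\pm1}\bp\bn+\bt^{\mp1}$ and $\bt\,{\bf b}^\pm=q^{\pm1}{\bf b}^\pm\bt$ give
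\begin{alignat*}{2}
\partial'_1X&=qX\partial'_1+\tau_1\ok,&\qquad \partial'_1Y&=qY\partial'_1+\tau_1\ap,\\
\partial'_2X&=q^{-1}X\partial'_2+\tau_2\am,&\qquad \partial'_2Y&=q^{-1}Y\partial'_2-q\tau_2\ok.
\end{alignat*}
Each of these reads $\partial'_\alpha Z=\gamma Z\partial'_\alpha+\Gamma$ with $\gamma=q^{\pm1}$. In each case $\Gamma Z=\gamma^{-1}Z\Gamma$, as this holds for both terms of $Z$. Hence $\partial'_\alpha Z^m=\gamma^mZ^m\partial'_\alpha+[m]Z^{m-1}\Gamma$. Moreover $\tau_1\ok$ commutes with $Y$, and $\tau_2\ok$ with $X$. Therefore
\begin{align*}
\partial'_1X^iY^j|0,0\rangle\phi&=[i]X^{i-1}Y^j|0,0\rangle\ok\phi+q^i[j]X^iY^{j-1}|0,0\rangle\ap\phi,\\
\partial'_2Y^jX^i|0,0\rangle\phi&=q^{-j}[i]Y^jX^{i-1}|0,0\rangle\am\phi-q[j]Y^{j-1}X^i|0,0\rangle\ok\phi.
\end{align*}
We have $\partial_1|i,j\rangle=q^{-j}[i]|i-1,j\rangle$ and $\partial_2|i,j\rangle=[j]|i,j-1\rangle$. So by the two forms of (\ref{XY}), these are the two components of (b).

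For (c), use induction on $d=i+j$, which $\Sm$ preserves and $\partial$ lowers by one. For $d=0$, $\Sm$ is the identity. On vectors of degree $d>0$, both $\xi\partial'$ and $\xi'\partial$ act as the scalar $q^{\pm j}[i]+q^{\mp i}[j]=[d]\ne0$. There (a), (b) and the induction hypothesis give
\[
[d]\,\Sm^2=\Sm\xi\,\partial'\Sm=\xi'M\Sm^2M\partial=\xi'M^2\partial=[d].\qedhere
\]
\end{proof}

By (\ref{XY}), $\Sm|i,j,0\rangle=Y^j|i,0,0\rangle$, which contains $|i,j,0\rangle$ with the coefficient $(-q\rho^i)^j$. The constant term of the eigenvalue in Section \ref{ss:nor} is a product of such coefficients, so it is nonzero.

\subsection{Proof of Theorem \ref{th:I}}
We drop the scalar $\varrho(z)$. The relation for $k_r$ follows from (\ref{ice}). To treat $g=e$ and $g=f$ together, define rows $u,u',w,w'$, columns $v,v'$ and matrices $N,D$ by the following table, where $t$ denotes the transpose.
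\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccc}
g&u&u'&v&v'&N&D&w&w'\\\hline
e&\tp{\partial}&\tp{\partial'}&\tp{\xi}&\tp{\xi'}&\tp{M}&{\rm diag}(z,1)&(p,p^{-1})&(p^{-1},p)\\
f&\xi'&\xi&\partial'&\partial&M&{\rm diag}(z^{-1},1)&(1,1)&(1,1)
\end{array}
\]
In both cases we have
\begin{gather}
u'\Sm=\Sm uN,\qquad \Sm v=Nv'\Sm,\label{pass}\\
Dz^{\oh}N=NDz^{\oh},\qquad N\,\tp{w'}|\chi\rangle=\tp{w}|\chi\rangle,\qquad
\langle\chi|w'N=\langle\chi|w.\label{aux}
\end{gather}
Indeed, (\ref{pass}) for $e$ is the transpose of (b) and (a), and for $f$ it is (a) and (b) conjugated by the involution $\Sm$. The first relation in (\ref{aux}) is $z^{\oh}{\bf a}^\pm=z^{\pm1}{\bf a}^\pm z^{\oh}$. The other two are (\ref{chi}), in view of $p^{-1}=-qp$.

Let $u(r)$ be the copy of $u$ at site $r$, and so on. It commutes with $\Sm_{r'}$ for $r'\ne r$. Hence (\ref{pass}) yields
\begin{equation}\label{ends}
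u'(n)\,T=T\,u(n)N,\qquad T\,v(1)=Nv'(1)\,T.
\end{equation}

(i) \emph{Case $0<r<n$.} By (\ref{pi}), $\Delta(g_r)=u(r)v(r+1)$ and $\Delta'(g_r)=u'(r)v'(r+1)$. Now
\[
u'(r)v'(r+1)\,\Sm_r\Sm_{r+1}=\Sm_r\,u(r)\,N\,v'(r+1)\,\Sm_{r+1}=\Sm_r\Sm_{r+1}\,u(r)v(r+1).
\]
Thus $\Delta'(g_r)T=T\Delta(g_r)$. This settles both reductions, since $K$ commutes with $g_r$ and $k_r$.

(ii) \emph{Case $r=0$ for $\U_A$.} Here $\Delta(g_0)=u(n)Dv(1)$ and $\Delta'(g_0)=u'(n)Dv'(1)$, and the sites $1$ and $n$ are distinct. By (\ref{ends}), (\ref{aux}) and cyclicity of the trace,
\begin{align*}
\Tr(z^{\oh}T)\,\Delta(g_0)
&=\sum_{\alpha,\beta}\Tr\bigl(N_{\alpha\beta}D_{\beta\beta}\,z^{\oh}\,v'_\beta(1)\,T\,u_\alpha(n)\bigr)\\
&=\sum_{\beta}D_{\beta\beta}\,v'_\beta(1)\,\Tr\bigl(z^{\oh}\,T\,(u(n)N)_\beta\bigr)
=\Delta'(g_0)\,\Tr(z^{\oh}T).
\end{align*}
Cyclicity holds for each power of $z$ separately, since $N_{\alpha\beta}$ is a weighted shift.

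(iii) \emph{Cases $r=0,n$ for $\U_B$.} We must show $\tilde\Delta'(g_r)S^{1,1}=S^{1,1}\tilde\Delta(g_r)$, where
\[
\tilde\Delta(\cdot)=(1\ot K^{-1})\Delta(\cdot)(1\ot K),\qquad
\tilde\Delta'(\cdot)=(K^{-1}\ot1)\Delta'(\cdot)(K\ot1).
\]
From (\ref{pi}) and $K^{-1}{\bf b}^\pm_rK=p^{\pm1}{\bf b}^\pm_r$ $(1\le r\le n)$ we read off
\[
\tilde\Delta(g_n)=u(n)\,\tp{w},\quad \tilde\Delta'(g_n)=u'(n)\,\tp{w'},\quad
\tilde\Delta(g_0)=w'Dv(1),\quad \tilde\Delta'(g_0)=wDv'(1).
\]
Then (\ref{ends}) and (\ref{aux}) give
\begin{align*}
\tilde\Delta'(g_n)\,T|\chi\rangle&=T\,u(n)N\,\tp{w'}|\chi\rangle=T\,\tilde\Delta(g_n)|\chi\rangle,\\
\langle\chi|z^{\oh}T\,\tilde\Delta(g_0)&=\langle\chi|w'ND\,z^{\oh}v'(1)\,T=\tilde\Delta'(g_0)\,\langle\chi|z^{\oh}T.
\end{align*}
Apply $\langle\chi|z^{\oh}$ to the first line, and apply the second line to $|\chi\rangle$. \qed

\section{Proof Part II: Irreducibility and uniqueness}\label{sec:II}

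We write $\V$ as a direct sum of finite-dimensional \emph{blocks}. For $\U_A$ the only block is $\V$ itself. For $\U_B$ a block is spanned by the $|{\bf i}\rangle\ot|{\bf j}\rangle$ with a given value of ${\bf i}+{\bf j}$. These are the joint eigenspaces of the $\Delta(k_r)=\Delta'(k_r)$, because $k_0,k_1,\ldots,k_{n-1}$ successively determine the components of ${\bf i}+{\bf j}$. So in both cases every solution of (\ref{int}) preserves the blocks, and every submodule is the sum of its intersections with them.

\begin{theorem}\label{th:II}
Let $z$ be generic, and let $\Y,\Y'$ be blocks. Every linear map $\Y\to\Y'$ is the restriction of $\Delta(g)$ for some element $g$ of the algebra.
\end{theorem}

\subsection{One tensor factor}
In this subsection and the next, $e_r,f_r$ denote the operators (\ref{pi}) with $x=1$. Let $\Omega\subset{\mathbb Z}_{\ge0}^n$ label the basis of $\W_l$ (for $\U_A$) or of $\W$ (for $\U_B$), and order it lexicographically. The sign $\doteq$ means equality up to a nonzero scalar.

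\begin{lemma}\label{le:word}
For any ${\bf m},{\bf m}'\in\Omega$ there is a monomial in $e_0,\ldots,e_{\tilde n}$ that takes $|{\bf m}\rangle$ to a nonzero multiple of $|{\bf m}'\rangle$ and annihilates every $|{\bf c}\rangle$ with ${\bf c}<{\bf m}$. The same holds with $f_0,\ldots,f_{\tilde n}$.
\end{lemma}

\begin{proof}
Think of $m_r$ as the number of particles at site $r$ of a ring with $\tilde n+1$ sites. Call the site full if $\epsilon_r=m_r=1$. The fictitious site of $\U_B$ is a reservoir, never empty and never full. Then $e_r$ moves one particle from $r$ to $r+1$, with a nonzero coefficient whenever $r$ is not empty and $r+1$ is not full.

A particle can be carried from any nonempty site $i$ to any other site $j$ that is not full, with no further net change. Use induction on the number of steps from $i$ to $j$. If $j=i+1$, apply $e_i$. Otherwise, if $i+1$ is not full, apply $e_i$ and then carry a particle from $i+1$ to $j$. If $i+1$ is full, do these two things in the opposite order. By repeating such transfers, any basis vector can be taken to any other.

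Let ${\bf o}$ be the least element of $\Omega$. Choose monomials with $E_1|{\bf m}\rangle\doteq|{\bf o}\rangle$ and $E_2|{\bf o}\rangle\doteq|{\bf m}'\rangle$. The monomial $E_1$ translates every label by ${\bf o}-{\bf m}$. If ${\bf c}<{\bf m}$, then ${\bf c}+{\bf o}-{\bf m}$ is smaller than ${\bf o}$ and so lies outside $\Omega$, whence $E_1|{\bf c}\rangle=0$. Thus $E_2E_1$ is the required monomial. The $f_r$ obey the same rules with the ring reversed.
\end{proof}

\subsection{Proof of Theorem \ref{th:II}}
Choose $s$ with $s^{\tilde n+1}=z$. Enlarging the field is harmless, since the assertion concerns the rank of a set of matrices. Define $\sigma|{\bf m}\rangle=s^{\sum_r(r-n-1)m_r}|{\bf m}\rangle$. Then $\sigma\pi_z(e_r)\sigma^{-1}=se_r$ and $\sigma\pi_z(f_r)\sigma^{-1}=s^{-1}f_r$ for all $r$, including $r=0$. Conjugation by the diagonal operator $\sigma\ot1$ therefore turns $\Delta(e_r)$ and $s\Delta(f_r)$ into
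\begin{equation}\label{EF}
\hat e_r(s)=1\ot e_r+s\,e_r\ot k_r,\qquad \hat f_r(s)=f_r\ot1+s\,k_r^{-1}\ot f_r.
\end{equation}
It suffices to find $\dim\Y\cdot\dim\Y'$ monomials in these operators that map $\Y$ to $\Y'$ and are linearly independent on $\Y$.

Order the basis vectors $|{\bf i}\rangle\ot|{\bf j}\rangle$ of $\V$ first by ${\bf i}$ and then by ${\bf j}$. Take basis vectors $\alpha=|{\bf i}\rangle\ot|{\bf j}\rangle\in\Y$ and $\alpha'=|{\bf i}'\rangle\ot|{\bf j}'\rangle\in\Y'$. Lemma \ref{le:word} provides a monomial in the $f_r$ for the pair $({\bf i},{\bf i}')$ and a monomial in the $e_r$ for the pair $({\bf j},{\bf j}')$. Substitute $\hat f_r(s)$ and $\hat e_r(s)$ into them, and let $G_{\alpha'\alpha}(s)$ be the product. It maps $\Y$ to $\Y'$, because the two terms of each operator (\ref{EF}) shift ${\bf i}+{\bf j}$ by the same vector. At $s=0$ it is the tensor product of the two monomials, so
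\[
G_{\alpha'\alpha}(0)\,\alpha\doteq\alpha',\qquad G_{\alpha'\alpha}(0)\,\beta=0\quad\text{for all basis vectors $\beta<\alpha$}.
\]
Hence the $G_{\alpha'\alpha}(0)|_{\Y}$ are linearly independent: evaluate a supposed relation on the least $\alpha$ that occurs in it. The determinant of the $G_{\alpha'\alpha}(s)|_{\Y}$, in a basis of ${\rm Hom}(\Y,\Y')$, is thus a polynomial in $\K[s]$ with nonzero constant term. It has finitely many roots. There is one pair of blocks for $\U_A$, and there are countably many for $\U_B$. \qed

\subsection{Proof of Theorem \ref{th:main}}\label{ss:end}
Let $z$ be as in Theorem \ref{th:II}. A nonzero submodule of $\V$ meets some block, and then contains every block. So $\V$ is irreducible.

The kernel of a solution of (\ref{int}) is a submodule. A nonzero solution $R$ is therefore injective, and it is invertible because it preserves the finite-dimensional blocks. If $R'$ is another solution, $R^{-1}R'$ commutes with all $\Delta(g)$. By Theorem \ref{th:II} it acts on a given block as a scalar $c$. The solution $R'-cR$ then has a nonzero kernel and must vanish. So the solution space has dimension at most one.

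Now let $z$ be an indeterminate and work over $\K((z))$. The operator in Theorem \ref{th:I} solves (\ref{int}), and it fixes $\omega$ by Section \ref{ss:nor} and $K|{\bf 0}\rangle=|{\bf 0}\rangle$. It is thus the unique quantum $R$ matrix. In view of (\ref{gauge}), this says $S^{\rm tr}(z)=R_A(z)$ and $S^{1,1}(z)=\tilde R_B(z)$.

Finally, apply to all matrix elements of this $R$ matrix a $\K(z)$-linear projection $\K((z))\to\K(z)$. The result still satisfies (\ref{int}) and fixes $\omega$, so it is the same operator. The matrix elements are therefore rational in $z$. At any value of $z$ that avoids their poles and the exceptional set of Theorem \ref{th:II}, they specialize to a solution fixing $\omega$, which again is the only one. \qed

\end{document}
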